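\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tX}{\widetilde{\mathbf{X}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ks}{\kappa_\star}
\newcommand{\Ks}{K_\star}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\DeclareMathOperator{\sign}{sign}

\title{The Optimal FDR Bound for Aggregation of Multiple Knockoffs}
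\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case false discovery rate (FDR) of aggregation of multiple knockoffs (AKO), introduced by Nguyen, Chevalier, Thirion and Arlot [2020]. Their bound $3.24\,\alpha$ requires i.i.d.\ null statistics and the Benjamini--Yekutieli correction. We remove both requirements: with the Benjamini--Hochberg step-up, the FDR is at most $\ks\alpha$, where $\ks\in(1.8,1.93]$ is an explicit coin-tossing constant. This bound is optimal for every $\alpha\le1/5$, even in a Gaussian linear model with i.i.d.\ null statistics. Control at the nominal level $\alpha$ is therefore false, and we show that it already fails at the recommended values of the tuning parameters.
\end{abstract}

\section{Introduction}

Many studies ask which of a large number of features are related to an outcome once all the other features are accounted for. Knockoff inference \cite{BC15,CFJL18} answers this question with finite-sample control of the false discovery rate (FDR, \cite{BH95}). Its output depends on a random draw of knockoff variables, so it is natural to run it several times and combine the runs.

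Aggregation of multiple knockoffs (AKO, \cite{NCTA20}) turns each of $B$ runs into intermediate p-values, takes their $\gamma$-quantile, and applies a step-up procedure at level $\alpha$. Theorem~1 of \cite{NCTA20} bounds the FDR by $3.24\,\alpha$. It assumes that the null statistics are i.i.d., and it covers only the Benjamini--Yekutieli step-up (BY, \cite{BY01}), which divides the level by about $\log p$. The experiments of \cite{NCTA20} use the Benjamini--Hochberg step-up (BH) instead, without a guarantee. The authors conjecture that independence can be weakened, and report that AKO+BH kept the FDR below $\alpha$ in all their experiments.

In this work, we find the guarantee that AKO+BH actually has. With no assumption beyond the validity of each knockoff draw, its FDR is at most $\ks\alpha$, where $1.8<\ks\le1.93$ (Theorem~\ref{thm:upper}). For $p=1000$ features, certifying an FDR of $\alpha$ used to require running BH at about $\alpha/24$; the level $\alpha/1.93$ now suffices. We then express the worst-case FDR exactly, for every $(\alpha,\gamma)$, as the value of a coupling problem for coin tosses (Theorem~\ref{thm:exact}). This value is the same with or without i.i.d.\ null statistics, and it shows that $\ks$ cannot be lowered (Theorem~\ref{thm:sharp}). Finally, nominal control fails with only two draws, and at the recommended values $B=25$, $\gamma=0.3$ (Theorem~\ref{thm:finite}). The main new tool is a construction of exact model-X knockoffs with a prescribed dependence between draws (Lemma~\ref{lem:real}).

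\medskip\noindent
\textbf{Notation.} We write $[p]=\{1,\dots,p\}$ and $h_p=\sum_{i\le p}1/i$. The minimum and maximum of $a,b$ are $a\wedge b$ and $a\vee b$, and $a_+=a\vee0$. The $j$-th column of a matrix $\bX$ is $\bX_j$.

\section{Background}

\textbf{Problem Setting.} We observe $n$ i.i.d.\ copies of $(x_1,\dots,x_p,y)$, stored in $\bX\in\mathbb R^{n\times p}$ and $\by\in\mathbb R^n$. Feature $j$ is \emph{null} if $y$ and $x_j$ are independent given the other features. The non-null features form the set $\cS$. For a selection $\Sh\subset[p]$,
\[
\FDP=\frac{|\Sh\cap\cS^c|}{|\Sh|\vee1},\qquad \FDR=\E[\FDP].
\]

\noindent
\textbf{Knockoff Inference.} A model-X knockoff matrix $\tX$ is independent of $\by$ given $\bX$, and the law of $[\bX,\tX]$ is invariant under swapping $\bX_j$ with $\tX_j$, for every $j$. A knockoff statistic is a function $(W_j)_{j\in[p]}$ of $(\bX,\tX,\by)$ such that this swap changes the sign of $W_j$ and leaves the other coordinates unchanged. These properties imply the \emph{coin-flip property} \cite{CFJL18}: given $(|W_j|)_{j\in[p]}$, the signs of the non-zero null statistics are independent and uniform on $\{\pm1\}$. Our upper bounds use nothing else. The analysis of \cite{NCTA20} also needs the following condition.

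\begin{assumption}\label{ass:iid}
The null statistics $(W_j)_{j\in\cS^c}$ are i.i.d.
\end{assumption}

Our lower bounds hold in a restricted class of problems.

\begin{definition}[Gaussian instance]
In a Gaussian instance, $\bX$ has i.i.d.\ $\mathcal N(0,1)$ entries and $\by=\sum_{j\in\cS}\bX_j+\boldsymbol\epsilon$, with independent noise $\boldsymbol\epsilon\sim\mathcal N(0,\mathbf I_n)$. The $B$ knockoff matrices are i.i.d.\ given the data, each being sampled row by row by an exact model-X sampler. The same knockoff statistic is used for all draws, and it satisfies Assumption~\ref{ass:iid}.
\end{definition}

\section{Aggregation of Multiple Knockoffs}

\subsection{Algorithm Description}

Fix $\alpha\in(0,1)$, $\gamma\in(0,1]$ and $B\ge1$, and let $m=\lceil\gamma B\rceil$. The \emph{rank} of feature $j$ in draw $b\in[B]$ is
\[
\rho_j^{(b)}=1+\#\{k:W^{(b)}_k\le-W^{(b)}_j\}\quad\text{if }W_j^{(b)}>0,
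\qquad \rho_j^{(b)}=\infty\quad\text{otherwise.}
\]
The intermediate p-value is $\pi_j^{(b)}=1\wedge(\rho_j^{(b)}/p)$. Its $\gamma$-quantile $q_j$ over the draws is the $m$-th smallest value, as in the proofs of \cite{NCTA20}. AKO+BH applies BH at level $\alpha$ to the numbers $1\wedge(q_j/\gamma)$. AKO+BY does the same at level $\alpha/h_p$.

It is convenient to describe the output in terms of votes. Draw $b$ \emph{votes for $j$ at level $u$} if $\rho_j^{(b)}\le u$. Let $\cC(u)$ be the set of features with at least $m$ votes at level $u$. For $r\le p$, the aggregated p-value of $j$ is at most $\alpha r/p$ if and only if $j\in\cC(\gamma\alpha r)$. Hence AKO+BH selects
\begin{equation}\label{eq:ako}
\Sh=\cC(\gamma\alpha R),\qquad R=\max\{r\ge0:|\cC(\gamma\alpha r)|\ge r\}=|\Sh|.
\end{equation}
In particular, for every $A\subset[p]$,
\begin{equation}\label{eq:self}
A\subset\cC(\gamma\alpha|A|)\quad\Longrightarrow\quad A\subset\Sh .
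\end{equation}

\subsection{Related Work}

Quantile aggregation comes from \cite{MMB09}. To our knowledge, Theorem~1 of \cite{NCTA20} has remained the only finite-sample FDR guarantee for AKO. Later work changed the error rate or the procedure: \cite{RWC23} bound the expected number of false discoveries, and \cite{BTGN23} study FDP bounds for aggregated intermediate p-values. Ren and Barber \cite{RB24} average knockoff e-values and obtain $\FDR\le\alpha$ with no extra assumption; see \cite{FS25} for post-hoc levels. Their proof needs the threshold of each draw to be a stopping time for that draw, whereas the thresholds of AKO depend on all draws at once. Proposition~\ref{prop:evalue} gives the exact cost of dropping this requirement.

Our upper bound builds on the multilayer knockoff filter of Katsevich and Sabatti \cite{KS19}. They handle thresholds that are not stopping times by taking a supremum over all thresholds. The constant $\ks$ and the inequality $\ks\le1.93$ are theirs. We combine their idea with the vote-counting step of \cite{MMB09}. We know of no earlier result showing that a knockoff procedure attains this constant.

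Lemma~\ref{lem:count} below implies that intermediate p-values are compound p-values. For those, BH can lose a factor of order $\log p$ under dependence \cite{Arm22,BS25}, so the general theory does not give our bound. The constant $1.93$ in \cite{BS25} concerns independent compound p-values, which is a different problem.

\section{Theoretical Results}

\subsection{A Coin-Tossing Constant}

Let $\xi=(\xi_i)_{i\ge1}$ be a \emph{fair sequence}, that is, i.i.d.\ uniform signs. Let $H_k$ be the number of plus signs before the $k$-th minus sign. Then $H_k=G_1+\dots+G_k$, where the $G_i$ are i.i.d.\ with $\P(G_i=g)=2^{-g-1}$ for $g\ge0$. Define
\[
M=\sup_{k\ge1}\frac{H_k}{k},\qquad \ks=\E[M].
\]
Almost surely, $H_k/k\to1$ and $H_k>k$ for some $k$. So $M>1$ and the supremum is attained. We call $\Ks$ the smallest maximizer, and note that $H_{\Ks}\ge2$.

\begin{lemma}[Proof in Appendix~\ref{app:const}]\label{lem:const}
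We have $1.8<\ks\le1.93$ and $\P(M\ge2)=(3-\sqrt5)/2<0.39$.
\end{lemma}

\subsection{FDR Control for AKO without Independence}

In this subsection, each draw has the coin-flip property, and the dependence between draws is arbitrary.

\begin{lemma}\label{lem:count}
For each $b$, possibly after enlarging the probability space, there is a fair sequence $\xi^{(b)}$ whose counts $H_k^{(b)}$ satisfy
\[
\#\{j\in\cS^c:\rho_j^{(b)}\le k\}\le H_k^{(b)}\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
Sort the non-zero null statistics by decreasing absolute value, breaking ties by index. List their signs and append independent uniform signs. By the coin-flip property, this is a fair sequence. If $W_j^{(b)}>0$, every negative statistic listed before it is at most $-W_j^{(b)}$. So a null of rank at most $k$ is a plus sign preceded by fewer than $k$ minus signs.
\end{proof}

Let $M^{(b)}=\sup_kH_k^{(b)}/k$ and $\overline M=B^{-1}\sum_bM^{(b)}$, so that $\E[\overline M]=\ks$.

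\begin{theorem}\label{thm:upper}
Almost surely, AKO+BH satisfies $\FDP\le\alpha\overline M$ simultaneously for all $\alpha$ and $\gamma$. Consequently, for every $B\ge1$,
\[
\FDR_{\mathrm{AKO+BH}}\le\ks\,\alpha\le1.93\,\alpha,
\qquad
\FDR_{\mathrm{AKO+BY}}\le\frac{\ks\,\alpha}{h_p},
\]
even if $\gamma$ is chosen after seeing the data and all the draws.
\end{theorem}

\begin{proof}
Suppose that $R\ge1$. Put $K=\lfloor\gamma\alpha R\rfloor$ and $V=|\Sh\cap\cS^c|$. Ranks are positive integers, so $K\ge1$ by \eqref{eq:ako}, and each selected null has at least $m$ votes at level $K$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:votes}
\gamma BV\le mV\le\sum_{b=1}^B\bigl(H_K^{(b)}\wedge V\bigr).
\end{equation}
The right-hand side is at most $KB\overline M\le\gamma\alpha RB\overline M$. Thus $V/R\le\alpha\overline M$, and we take expectations.
\end{proof}

In particular, AKO+BY has FDR at most $\alpha$ as soon as $p\ge4$. The same argument applies to the e-values of \cite{RB24} with unrestricted thresholds.

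\begin{proposition}\label{prop:evalue}
Let $T_1,\dots,T_B\in(0,\infty]$ be arbitrary random variables, and set
\[
e_j=\frac pB\sum_{b=1}^B\frac{\one\{W_j^{(b)}\ge T_b\}}{1+\#\{k:W_k^{(b)}\le-T_b\}}.
\]
Any selection such that $e_j\ge p/(\alpha|\Sh|)$ for all $j\in\Sh$ has $\FDR\le\ks\alpha$. For each $\alpha\le1/5$, this bound is optimal over such selections.
\end{proposition}

\begin{proof}
If $W_j^{(b)}\ge T_b$, the rank of $j$ is at most the denominator of the $b$-th term. Lemma~\ref{lem:count} gives $\sum_{j\in\cS^c}e_j\le p\overline M$, hence $\FDP\le\alpha\overline M$. AKO+BH is such a selection: take for $T_b$ the smallest statistic of draw $b$ with rank at most $\gamma\alpha R$, or $\infty$ if there is none. Optimality thus follows from Theorem~\ref{thm:sharp}(i) below.
\end{proof}

\subsection{Prescribing the Dependence between Draws}

To prove lower bounds, we first specify the ranks, and then build knockoffs that produce them. Let $N=|\cS^c|$. A \emph{configuration} $(\sigma,\xi,d)$ consists of:
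\begin{itemize}
\item a bijection $\sigma:[N]\to\cS^c$, which places the nulls in $N$ ordered \emph{slots};
\item signs $\xi\in\{\pm1\}^N$ for these slots;
\item a \emph{depth} $d_j\in\{0,\dots,N\}\cup\{\infty\}$ for each $j\in\cS$.
\end{itemize}
The null $\sigma(i)$ has rank $1+\#\{i'<i:\xi_{i'}=-1\}$ if $\xi_i=+1$. The non-null $j$ has rank $1+\#\{i\le d_j:\xi_i=-1\}$ if $d_j<\infty$. All other ranks are infinite.

\begin{definition}[Scheme]
A scheme is a random \emph{state} $Z$ with finitely many values, together with a conditional law of a configuration given $Z$. Its FDR is that of AKO+BH applied to the ranks of $B$ configurations that are i.i.d.\ given $Z$. The scheme is \emph{fair} if, unconditionally, $\xi$ is uniform and independent of $d$.
\end{definition}

Fairness only constrains a single draw. The next lemma shows that no further constraint arises from the model-X framework.

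\begin{lemma}[Realization]\label{lem:real}
Fix a fair scheme and $B,\alpha,\gamma$. There are Gaussian instances, indexed by $n$, in which the FDR of AKO+BH converges to that of the scheme as $n\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: a sign-symmetric vector.} Add to the state an independent uniform permutation $\tau$ of $\cS^c$, and replace $\sigma$ by $\tau\circ\sigma$. The FDR is unchanged, and $\sigma$ is now uniform and independent of $(\xi,d)$.

Let $U_1>\dots>U_N$ be an independent sorted uniform sample from $(0,1/2)$, with $U_0=1/2$ and $U_{N+1}=0$. Set $w_{\sigma(i)}=\xi_iU_i$. For $j\in\cS$, set $w_j=\pm(U_{d_j}+U_{d_j+1})/2$ with an independent uniform sign, or $w_j=0$ if $d_j=\infty$. The statistics $(w_j)_{j\in\cS^c}$ and $(|w_j|)_{j\in\cS}$ have the ranks of the configuration. By fairness, the law $\nu$ of $w$ is invariant under all sign changes, and its null coordinates are i.i.d.\ uniform on $(-1/2,1/2)$.

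Let $\mu$ be the law of $Z$, and $\nu_z$ the law of $w$ given $Z=z$. With $g(z,w)=\P(Z=z\mid w)/\mu(z)$, we have
\begin{equation}\label{eq:g}
\nu_z(dw)=g(z,w)\,\nu(dw),\qquad \sum_z\mu(z)g(z,w)=1\quad\text{for all }w.
\end{equation}

\emph{Step 2: the sampler.} Let $\T=\mathbb R/\mathbb Z$. For now, a feature is a triple $x_j=(r_j,a_j,f_j)$, with $r_j\in\T$, $a_j\in\{0,1\}$, and a table $f_j:\{0,1\}^p\to\T$. These triples carry the uniform law. Choose a map $\psi$ that sends the uniform law on $\T$ to $\mu$, and define the state of $x=(x_1,\dots,x_p)$ as
\[
\varphi(x)=\psi\Bigl(\sum_{j=1}^pf_j(a_1,\dots,a_p)\Bigr).
\]
Under a reference law $P_0$, let $x$ be uniform, let $w\sim\nu$ be independent, and let
\[
\tilde x_j=(r_j-w_j,\;1-a_j,\;\tilde f_j),
\]
with fresh uniform tables $\tilde f_j$. Then $w_j=\omega(x_j,\tilde x_j)$ for an antisymmetric function $\omega$, and $P_0$ is swap-invariant because $\nu$ is sign-invariant.

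For $A\subset[p]$, let $x^A$ be $x$ with $x_j$ replaced by $\tilde x_j$ for $j\in A$. Let $w^A$ be $w$ with its signs changed on $A$. The weight
\[
\Lambda=\prod_{A\subset[p]}g\bigl(\varphi(x^A),w^A\bigr)
\]
is swap-invariant, since a swap permutes its factors. The vectors $x^A$ read the tables at distinct points of $\{0,1\}^p$, and for $A\ne\emptyset$ at least one fresh table is read. So, given $(x,w)$, the states $\varphi(x^A)$ with $A\neq\emptyset$ are i.i.d.\ with law $\mu$. By \eqref{eq:g},
\[
\E_{P_0}[\Lambda\mid x,w]=g(\varphi(x),w).
\]
Therefore $P=\Lambda\cdot P_0$ is a swap-invariant probability law. Under $P$, the vector $x$ is uniform, $\varphi(x)\sim\mu$, and $w$ has law $\nu_{\varphi(x)}$ given $x$.

Any two atomless Borel probability measures on standard Borel spaces correspond under a Borel bijection \cite[Theorem~17.41]{Kec95}. We may thus identify each $x_j$ with an $\mathcal N(0,1)$ variable. Then $P(d\tilde x\mid x)$ is an exact model-X sampler for $\mathcal N(0,\mathbf I_p)$.

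\emph{Step 3: the statistic.} Apply this sampler independently to each row and each draw. With $w_j=\omega(X_{1j},\widetilde X_{1j})$, define
\[
W_j=w_j\quad(j\in\cS^c),\qquad
W_j=|w_j|\,\sign\langle\bX_j-\tX_j,\by\rangle\quad(j\in\cS).
\]
This is a knockoff statistic, and Assumption~\ref{ass:iid} holds. For $j\in\cS$, swap invariance gives $\E[(x_j-\tilde x_j)x_k]=0$ for $k\ne j$, and hence
\[
\E[(x_j-\tilde x_j)y]=\tfrac12\E[(x_j-\tilde x_j)^2]>0.
\]
So all the inner products, in all $B$ draws, are positive with probability tending to one as $n\to\infty$. On that event the ranks are those of the scheme, whose state is the value of $\varphi$ on the first row of $\bX$.
\end{proof}

\subsection{The Exact Worst Case}

Let $F(\alpha,\gamma)$ be the supremum of the FDR of AKO+BH over all $n,p,B$, all data distributions, and all valid knockoff draws and statistics.

\begin{definition}[Plan]
A $\gamma$-plan is a pair of random integers $K\ge1$ and $V\ge0$, defined jointly with a fair sequence, such that
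\begin{equation}\label{eq:plan}
\E[H_K\wedge V\mid K,V]\ge\gamma V.
\end{equation}
\end{definition}

\begin{theorem}[Proof in Appendix~\ref{app:exact}]\label{thm:exact}
For all $\alpha\in(0,1)$ and $\gamma\in(0,1]$,
\begin{equation}\label{eq:exact}
F(\alpha,\gamma)=\sup_{\gamma\text{-plans}}\E\left[\frac{V}{V\vee\lceil K/(\gamma\alpha)\rceil}\right].
\end{equation}
The value of $F(\alpha,\gamma)$ is unchanged if only Gaussian instances are allowed.
\end{theorem}

Assumption~\ref{ass:iid} thus does not lower the worst-case FDR at all. The quantity inside the expectation in \eqref{eq:exact} is at most $\alpha\gamma V/K$, and is equivalent to it as $\alpha\to0$. By Fatou's lemma, the best constant for a given $\gamma$ is
\begin{equation}\label{eq:kappa}
\kappa(\gamma):=\sup_\alpha\frac{F(\alpha,\gamma)}\alpha=\lim_{\alpha\to0}\frac{F(\alpha,\gamma)}\alpha=\sup_{\gamma\text{-plans}}\gamma\,\E[V/K].
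\end{equation}

\begin{theorem}[Proof in Appendix~\ref{app:sharp}]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\alpha\le1/5$, we have $\sup_\gamma F(\alpha,\gamma)=\ks\alpha$.
\item[(ii)] For every $\gamma\in(0,1/2]\cup\{1\}$, we have $\kappa(\gamma)=\ks$.
\item[(iii)] For every $\gamma\in(0,1]$, we have $\kappa(\gamma)\ge2\ks/3>1.2$. However, $\kappa(0.9)<\ks$, so (ii) does not extend to all $\gamma$.
\end{enumerate}
\end{theorem}

The idea is to take $K=\Ks$ and $V\approx H_{\Ks}/\gamma$. A single draw cannot know its own $\Ks$ when it ranks the non-null features. But a small fraction of the draws can tip the vote on those features, and so steer BH to the level $\Ks$ of the other draws.

\begin{remark}
The BY bound of Theorem~\ref{thm:upper} is also asymptotically sharp. At level $\alpha/h_p$, the proof of Theorem~\ref{thm:exact} realizes a fixed bounded plan with $O(h_p)$ features. We can pad it to $p$ features with non-nulls of infinite depth. So, for fixed $\alpha$ and $\gamma\le1/2$, the worst-case FDR of AKO+BY is $(\ks+o(1))\alpha/h_p$ as $p\to\infty$.
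\end{remark}

\section{Counterexamples to Nominal Control}

The preceding lower bounds use many draws and a special sampler. Neither is needed for the FDR to exceed $\alpha$.

\subsection{A Fixed Number of Draws}

For $B=\gamma=1$, AKO+BH is the knockoff+ filter \cite[Proposition~1]{NCTA20}, whose FDR is at most $\alpha$. This property is lost with a second draw.

\begin{theorem}[Proof in Appendix~\ref{app:finite}]\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(i)] Let $B=25$ and $\gamma=0.3$. For every $\alpha\le0.1$, there is a Gaussian instance in which AKO+BH has $\FDR>1.04\,\alpha$.
\item[(ii)] Let $B\ge2$ and $\gamma\in\{1/B,2/B,\dots,1\}$. For every small enough $\alpha$, there is a Gaussian instance in which AKO+BH has $\FDR>\alpha$.
\end{enumerate}
\end{theorem}

Part (i) covers the values of $B$, $\gamma$ and $\alpha$ used in the main simulations of \cite{NCTA20}.

\subsection{Standard Gaussian Knockoffs}

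\begin{proposition}[Proof in Appendix~\ref{app:standard}]\label{prop:standard}
Let $\gamma<1/2$. Take $(\bX,\by)$ as in a Gaussian instance, and let the knockoff matrices be independent copies of $\bX$. For every small enough $\alpha$, there are $n,p,\cS,B$ and a knockoff statistic for which AKO+BH has $\FDR>\alpha$.
\end{proposition}

\section{Discussion}

The guarantee for AKO needs neither independent null statistics nor the BY correction. It does need a constant, and the best constant is $\ks$. Running AKO+BH at level $\alpha/1.93$ controls the FDR at $\alpha$ for every valid sampler and statistic. For $\gamma\le1/2$, no divisor smaller than $\ks$ works for all $B$ and $\alpha$.

The lower bounds are worst-case statements. They use statistics tailored to the support and a large sample size, and they do not contradict the experiments of \cite{NCTA20}. They show that a proof of nominal control would have to use properties of a specific statistic, such as the Lasso coefficient difference. We do not settle that question. We also do not determine the best constant for a fixed $B\ge2$, or a closed form for $\kappa(\gamma)$ on $(1/2,1)$. Finally, the numerical value in Theorem~\ref{thm:finite}(i) refers to the non-interpolated quantile.

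\newpage
\section*{Appendix}
\appendix

We give the remaining proofs in the order of the statements:
\begin{itemize}
\item Lemma~\ref{lem:const}: bounds on $\ks$.
\item Theorem~\ref{thm:exact}: the formula for the worst-case FDR.
\item Theorem~\ref{thm:sharp}: optimality of $\ks$.
\item Theorem~\ref{thm:finite} and Proposition~\ref{prop:standard}: the counterexamples.
\end{itemize}

\section{Detailed Proofs}

\subsection{Proof of Lemma~\ref{lem:const}}\label{app:const}

Let $A_i$ be the number of plus signs among $\xi_1,\dots,\xi_i$. Then $M=\max_iA_i/(1+i-A_i)$. Katsevich and Sabatti \cite[Appendix~B]{KS19} prove that the expectation of this maximum is at most $1.93$.

For the lower bound, we use the usual exponential martingale, which also underlies their estimate. Fix $x>1$ and put $Y_i=A_i-x(i-A_i)$. Then $M\ge x$ if and only if $Y_i\ge x$ for some $i$. Let $z\in(1/2,1)$ solve $z^{x+1}=2z-1$. The process $z^{-Y_i}$ is a martingale that tends to zero. When $Y$ first reaches $[x,\infty)$, it lies in $[x,x+1)$, and it equals $x$ if $x$ is an integer. The stopped martingale is bounded, so optional stopping gives
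\[
\P(M\ge x)\ge2z-1,\qquad\text{and}\qquad \P(M\ge x)=z^x\quad\text{for integer }x.
\]
For $x=2$ we have $z=(\sqrt5-1)/2$, which gives the stated probability. The first inequality says that $\P(M\ge x)\ge t$ when $x=\log t/\log\frac{1+t}2-1$. Together they yield these lower bounds:
\begin{center}\footnotesize
\begin{tabular}{c|ccccccccccc}
\toprule
$x$&1.054&1.117&1.194&1.289&1.409&1.568&2&2.15&3&4&5\\
\midrule
$\P(M\ge x)\ge$&.9&.8&.7&.6&.5&.4&.381&.2&.160&.072&.034\\
\bottomrule
\end{tabular}
\end{center}
Also, $\P(M\ge x)\ge2^{-x}$ for integers $x\ge6$. The corresponding lower Riemann sum for $\ks=1+\int_1^\infty\P(M\ge x)\,dx$ exceeds $1.801$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\textbf{Upper Bound.} Define $(K,V)$ as in the proof of Theorem~\ref{thm:upper}, with $(K,V)=(1,0)$ if $R=0$. Let $\xi=\xi^{(b)}$ for an independent uniform index $b$. This is a fair sequence, and \eqref{eq:votes} implies \eqref{eq:plan}. When $R\ge1$, we have $R\ge V\vee\lceil K/(\gamma\alpha)\rceil$. So the FDR is at most the right-hand side of \eqref{eq:exact}.

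\medskip\noindent
\textbf{Lower Bound.} Take a plan. Replacing $(K,V)$ by $(1,0)$ outside a finite set preserves \eqref{eq:plan}. By monotone convergence, we may assume that $Z=(K,V)$ takes finitely many values. Use $N=\max(K+V)$ nulls and $\max\lceil K/(\gamma\alpha)\rceil$ non-nulls, the maxima being over these values. The first $N$ signs then determine $H_K\wedge V$.

Call the first $V$ nulls the \emph{pool}, and put $T=(\lceil K/(\gamma\alpha)\rceil-V)_+$. Fix $\delta\in(0,1)$. Given $Z$, a configuration is drawn as follows.
\begin{itemize}
\item With probability $1-\delta$, draw $\xi$ from the conditional law of the first $N$ signs of the plan. Independently, give each non-null depth $0$ with probability $\gamma$, and depth $\infty$ otherwise.
\item With probability $\delta$, make all signs positive. Give the first $T$ non-nulls depth $0$, and the others depth $\infty$.
\end{itemize}
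In both cases, put the pool in uniformly random order into the positive slots, starting from the first one. The remaining nulls fill the remaining slots.

By \eqref{eq:plan}, each pool member gets a vote at level $K$ with conditional probability at least $(1-\delta)\gamma+\delta$. So does each of the first $T$ non-nulls. This number exceeds $\gamma$ if $\gamma<1$, and equals one if $\gamma=1$. Every other non-null has finite rank with probability $(1-\delta)\gamma<\gamma$.

Hence, with probability tending to one as $B\to\infty$, the pool and the first $T$ non-nulls lie in $\cC(K)$, and no other non-null is selected. Since $\gamma\alpha(T+V)\ge K$, these $T+V$ features are selected by \eqref{eq:self}. Thus
\[
\FDP\ge\frac V{T+V}=\frac V{V\vee\lceil K/(\gamma\alpha)\rceil}.
\]

It remains to make the scheme fair. Let $\mathcal U$ be the uniform law on $\{\pm1\}^N$. Let $\lambda_0$ and $\lambda_1$ be the unconditional laws of $d$ in the two cases above. Put $c=\delta(2^N-1)$, and add a new state of probability $c/(1+c)$, rescaling the other probabilities. In this state, $\xi$ is uniform over the sign vectors that are not entirely positive, $d\sim\lambda_1$ is independent, and $\sigma$ is fixed. The law of $(\xi,d)$ is now proportional to
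\[
\mathcal U\otimes\bigl((1-\delta)\lambda_0+\delta2^N\lambda_1\bigr),
\]
so the scheme is fair. Its FDR is at least $1/(1+c)$ times the previous one. Apply Lemma~\ref{lem:real}, then let $B\to\infty$ and $\delta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

The upper bounds in (i) and (ii) come from Theorem~\ref{thm:upper}. Write $\nu_k(s)=\P(\Ks=k,H_k=s)$.

\medskip\noindent
\textbf{Part (i).} We first show that
\begin{equation}\label{eq:mu}
\mu_k:=\E[H_k\mid\Ks=k]\le5k.
\end{equation}
By independence of the increments,
\[
\nu_k(s)=\P\bigl(H_k=s,\ H_i/i<s/k\text{ for all }1\le i<k\bigr)\,\P(M\le s/k).
\]
We use the classical cycle lemma argument. When $H_k=s$, a cyclic shift of $(G_1,\dots,G_k)$ satisfies these strict inequalities exactly when it starts after a unique maximizer of $H_i-is/k$ over $0\le i<k$. So at most one shift does, and exactly one does if $k$ and $s$ are coprime. With $P_k(s)=\P(H_k=s)$ and Lemma~\ref{lem:const}, we get
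\[
\nu_k(s)\le\frac{P_k(s)}k,\qquad \nu_k(2k+1)\ge\frac{P_k(2k+1)}{2k}.
\]
Therefore
\begin{equation}\label{eq:comp}
k\sum_s(5k-s)\nu_k(s)\ge\frac{3k-1}2P_k(2k+1)-\sum_{i\ge1}iP_k(5k+i).
\end{equation}
The ratio $P_k(s+1)/P_k(s)=(s+k)/(2s+2)$ is at most $1$ for $s>2k$, at most $2/3$ for $s\ge3k$, and at most $3/5$ for $s\ge5k$. So the last sum is at most $\frac49\cdot\frac{15}4P_k(2k+1)=\frac53P_k(2k+1)$. For $k=1$ it equals $P_1(3)/2$. Thus the right-hand side of \eqref{eq:comp} is non-negative for all $k$, which proves \eqref{eq:mu}.

Now fix $L\ge1$ and $\eta\in(0,1)$. On $\{\Ks=k\}$ with $k\le L$, take $K=k$ and $V=\lfloor(1-\eta)\mu_k/\gamma\rfloor$. Elsewhere take $(K,V)=(1,0)$. As $\gamma\to0$, we have $\E[H_k\wedge V\mid\Ks=k]\to\mu_k$, so this is a plan for small $\gamma$. By \eqref{eq:exact},
\[
\liminf_{\gamma\to0}F(\alpha,\gamma)\ge\sum_{k\le L}\P(\Ks=k)\Bigl(1\wedge\frac{(1-\eta)\alpha\mu_k}k\Bigr).
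\]
For $\alpha\le1/5$, the truncation at $1$ is inactive by \eqref{eq:mu}. Letting $L\to\infty$ and $\eta\to0$ gives $\alpha\E[H_{\Ks}/\Ks]=\ks\alpha$.

\medskip\noindent
\textbf{Part (ii).} For $\gamma=1$, use the plan $(\Ks,H_{\Ks})$ in \eqref{eq:kappa}. For $\gamma\le1/2$, we must avoid the loss from rounding $H_{\Ks}/\gamma$ to an integer.

Increasing $G_k$ by one halves probabilities and maps $\{\Ks=k,H_k=s\}$ into $\{\Ks=k,H_k=s+1\}$. Hence
\begin{equation}\label{eq:half}
\nu_k(s+1)\ge\nu_k(s)/2\qquad\text{for all }s.
\end{equation}
For $s\ge2$, put
\[
v_s=\lceil s/\gamma\rceil\ge s+2,\qquad \delta_s=\gamma v_s-s\in[0,1/2),\qquad c_s=\frac{4\delta_s}{4-3\delta_s}\in[0,1).
\]
Let $\chi_s$ be the measure with masses $1$, $c_s/2$, $c_s/4$ at $s$, $s+1$, $s+2$. Once normalized, it has mean $s+\delta_s=\gamma v_s$.

Suppose that a measure $\nu$ on $\{s,s+1,\dots\}$ satisfies \eqref{eq:half}. Then $\nu-\nu(s)\chi_s$ is a non-negative measure on $\{s+1,s+2,\dots\}$, and it still satisfies \eqref{eq:half}. Indeed, the mass removed at $s+2$ is half the mass removed at $s+1$, and nothing is removed further on. Iterating from $s=2$ gives $\nu_k=\sum_{s\ge2}w_{k,s}\chi_s$ with $w_{k,s}\ge0$.

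By extra randomization, there is thus a variable $J$ with
\[
\P(\Ks=k,\ J=s,\ H_k=i)=w_{k,s}\,\chi_s(\{i\}).
\]
Take $K=\Ks$ and $V=v_J$. Then $H_K\le V$ and $\E[H_K\mid K,J]=\gamma V$. So this is a plan, and $\gamma\E[V/K]=\E[H_K/K]=\ks$.

\medskip\noindent
\textbf{Part (iii).} The pair $K=\Ks$, $V=\lfloor H_K/\gamma\rfloor$ is a plan for every $\gamma$. Since $H_K\ge2$,
\[
\gamma V\ge\max\{\gamma H_K,\,H_K-\gamma\}\ge\max\{\gamma,\,1-\gamma/2\}H_K\ge\tfrac23H_K .
\]
This proves the lower bound.

Now let $\gamma=0.9$ and $\eta\in(0,1/5)$. Define non-negative multipliers by $\lambda(1,v)=1+\eta/(\gamma v-2)$ for $v\ge2$, and $\lambda(k,v)=1/k$ otherwise. By \eqref{eq:plan} and \eqref{eq:kappa}, $\kappa(\gamma)\le\E[\Psi_\eta]$, where
\[
\Psi_\eta=\sup_{k,v}\Bigl\{\frac{\gamma v}k+\lambda(k,v)\bigl(H_k\wedge v-\gamma v\bigr)\Bigr\}.
\]
For $k=1$ and $v\ge2$, the term in braces is $H_1\wedge v+\eta(H_1\wedge v-\gamma v)/(\gamma v-2)$. It equals $2-\eta$ if $H_1=2$. It is at most $H_1+3\eta/7$ if $H_1\ge3$, and at most $H_1+9\eta$ if $H_1\le1$. All the other terms are at most $M'=\sup_{k\ge2}H_k/k$.

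Thus $(\Psi_\eta-M)/\eta\le9$. Since $M>1$, the reverse Fatou lemma gives
\[
\limsup_{\eta\to0}\frac{\E[\Psi_\eta]-\ks}\eta
\le\frac37\,\P(H_1\ge3)-\P(H_1=2,\,M'<2)
=\frac18\Bigl(\frac37-\P(M<2)\Bigr).
\]
This is negative by Lemma~\ref{lem:const}, so $\kappa(0.9)<\ks$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

By Lemma~\ref{lem:real}, it suffices to construct fair schemes. Each scheme has $s_0=\lceil1/(\gamma\alpha)\rceil$ \emph{base} non-nulls, of depth $0$ in every draw. They are always selected by \eqref{eq:self}. Some draws cast a \emph{veto}, which means that they give infinite depth to all the other non-nulls.

\medskip\noindent
\textbf{The Case $\gamma=1$.} Add $s_0$ further non-nulls, of depth $0$ in the absence of a veto. All draws share a fixed $\sigma$ and one uniform $\xi\in\{\pm1\}^N$. Count $H_1$ and $H_2$ within these $N$ slots, and put $\Delta=H_1-H_2/2$.

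The state consists of $\xi$ and a veto probability. This probability is $1/2$ if $\Delta>0$. Otherwise it is $0$ or $1$ with equal chances. A given draw therefore vetoes independently of $\xi$, and the scheme is fair. Given $\xi$, at least one veto occurs with probability $1-2^{-B}$ if $\Delta>0$, and $1/2$ otherwise.

By \eqref{eq:self}, the FDP is at least $H_1/(s_0+H_1)$ if there is a veto, and at least $H_2/(2s_0+H_2)$ if there is none. As $\alpha\to0$ and then $N\to\infty$, the resulting lower bound on $\FDR/\alpha$ tends to
\[
1+\bigl(\tfrac12-2^{-B}\bigr)\,\E\Bigl[\frac{(G_1-G_2)_+}2\Bigr]=1+\frac{1/2-2^{-B}}3\ge\frac{13}{12}.
\]

\noindent
\textbf{A Multiscale Scheme.} For $m<B$, we need the votes to be spread evenly over many nulls. Independent draws rarely achieve this, so we let them try at many scales. Put $\theta=\gamma B/m\le1$. Fix integers $v\ge t\ge1$, a number $\varepsilon\in(0,1)$, a small $\delta>0$, and large integers $L$ and $k$.

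\emph{Signs.} Let $E=\{\xi_1=\dots=\xi_t=+1\}$. In state $Z=0$, no draw vetoes and $\xi$ is uniform on $E^c$. In state $Z=1$, a draw vetoes with probability $\varepsilon$ and then has uniform $\xi$; otherwise $\xi$ is uniform on $E$. Choose $q=\P(Z=1)$ so that
\[
q(1-\varepsilon)2^t=\frac{1-q}{1-2^{-t}}.
\]
Then $\xi$ is uniform both given a veto and given no veto.

\emph{Blocks.} There is a \emph{small pool} of $v$ nulls. For each scale $\ell\in[L]$, there are $B$ blocks indexed by $\mathbb Z/B\mathbb Z$. Each of them contains $k^\ell$ nulls and
\[
n_\ell=\Bigl\lceil\Bigl(\frac{1+2\delta}{\theta\alpha}-1\Bigr)k^\ell\Bigr\rceil
\]
non-nulls. A draw that does not veto picks independent uniform indices $c_1,\dots,c_L$, and \emph{supports} the blocks $c_\ell,\dots,c_\ell+m-1$ of scale $\ell$. A vetoing draw supports no block.

Supported non-nulls of scale $\ell$ get depth $D_\ell=\lceil2(1+\delta)mk^\ell\rceil$, and unsupported ones get depth $\infty$. We add nulls so that $N\ge D_L$. The positive slots are filled in order, first by the small pool in uniformly random order, then by the supported nulls by increasing scale. The depths depend only on the veto and on the $c_\ell$, so the scheme is fair.

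\emph{Ranks.} By the law of large numbers, the following hold in every draw with probability tending to one as $k\to\infty$. We work on this event.
\begin{enumerate}
\item[(a)] All supported features of scale $\ell$ have rank at most $(1+2\delta)mk^\ell$, and the non-nulls among them have rank at least $mk^\ell$.
\item[(b)] For every $u\ge k$, at most $(1+\delta)u$ nulls have rank at most $u$.
\end{enumerate}

\emph{Selection.} Call a scale \emph{even} if each of its blocks is supported by at least $m$ draws. This is impossible if some draw vetoes, since it requires $mB$ supports in total. If no draw vetoes, each scale is even with probability at least $B!/B^B$, independently of the others.

If $\ell$ is even, all its features are selected. This follows from (a) and \eqref{eq:self}, because $\gamma\alpha B(n_\ell+k^\ell)\ge(1+2\delta)mk^\ell$.

Conversely, let $\ell$ be the largest scale containing a selected non-null. We claim that $\ell$ is even. By (a), $\gamma\alpha R\ge mk^\ell$. By (b) and vote counting, at most $(1+\delta)\theta\alpha R$ nulls are selected. So the number of selected non-nulls is at least
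\[
\bigl(1-(1+\delta)\theta\alpha\bigr)\frac{mk^\ell}{\gamma\alpha}=B\Bigl(\frac1{\theta\alpha}-1-\delta\Bigr)k^\ell .
\]
If $\ell$ were not even, this number would be at most $(B-1)n_\ell+O(k^{\ell-1})$. As $\theta\alpha<1$, this is a contradiction for small $\delta$ and large $k$.

Hence, if an even scale exists and $\ell$ is the largest one,
\[
\FDP\ge\frac{Bk^\ell}{B(k^\ell+n_\ell)+O(k^{\ell-1})}\xrightarrow[k\to\infty]{}\frac{\theta\alpha}{1+2\delta}.
\]
If some draw vetoes, the only selected non-nulls are the base ones. Let $V_0$ be the number of members of the small pool that lie in $\cC(1)$. They are selected by \eqref{eq:self}, so $\FDP\ge V_0/(s_0+v)$.

Let $k\to\infty$, then $L\to\infty$ and $\delta\to0$. The supremum of the FDR over Gaussian instances is at least
\begin{equation}\label{eq:finite}
(1-q)\theta\alpha+q\,\frac{v}{s_0+v}\,\P\bigl(j_0\in\cC(1)\text{ and some draw vetoes}\mid Z=1\bigr),
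\end{equation}
where $j_0$ is any fixed member of the small pool.

\medskip\noindent
\textbf{Part (i).} Here $m=8$ and $\theta=15/16$. Take $t=3$, $v=9$ and $\varepsilon=1/8$, so that $q=8/57$. In state $1$, a draw votes for $j_0$ at level $1$ with probability
\[
\frac78\cdot\frac{\E[G_1\wedge9\mid G_1\ge3]}9+\frac18\cdot\frac{\E[G_1\wedge9]}9
=\frac{7(4-2^{-6})+(1-2^{-9})}{72}>0.4 .
\]
We have $\P(\mathrm{Bin}(25,0.4)\ge8)>0.846$ and $(7/8)^{25}<0.036$. So the probability in \eqref{eq:finite} exceeds $0.81$. For $\alpha\le0.1$, we also have $v/(s_0+v)\ge2.7\alpha/(1+3\alpha)>2.07\alpha$. Thus \eqref{eq:finite} is at least
\[
\Bigl(\frac{49}{57}\cdot\frac{15}{16}+\frac8{57}\cdot2.07\cdot0.81\Bigr)\alpha>1.041\,\alpha .
\]

\noindent
\textbf{Part (ii) for $\gamma<1$.} Here $\theta=1$ and $m\le B-1$. Take $\varepsilon=1/2$ and $v=t>2^B/(\gamma B)$. In state $1$, exactly one draw vetoes with probability $B2^{-B}$. The other $B-1$ draws then vote for $j_0$ at level $1$. As $\alpha\to0$, the lower limit of \eqref{eq:finite} divided by $\alpha$ is therefore at least $1-q+q\gamma tB2^{-B}>1$. \qed

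\subsection{Proof of Proposition~\ref{prop:standard}}\label{app:standard}

Fix an integer $t>1/\gamma$, a small $\delta>0$ with $\gamma'=(1+\delta)\gamma\le1/2$, and a large integer $K$. The nulls are $1,\dots,N$, where $N=\lfloor2(1-\delta)K/\gamma'\rfloor$. There are $s_0=\lceil1/(\gamma\alpha)\rceil$ base non-nulls and $s_1=\lceil K/(\gamma\alpha)\rceil$ further non-nulls.

Let $\zeta_j=\sign X_{1j}$ and $\tilde\zeta_j=\sign\widetilde X_{1j}$. With $\Phi$ the normal distribution function, let $U_j=\Phi(X_{2j})+\Phi(\widetilde X_{2j})$ modulo $1$. The $U_j$ are swap-invariant, and they are i.i.d.\ uniform given the data and $\tilde\zeta$. Set
\[
E=\{\zeta_1=\dots=\zeta_t=+1\},\qquad Q=\prod_{i\le t}\frac{1+\zeta_i+\tilde\zeta_i}2 .
\]
The variable $Q$ is bounded and swap-invariant, and $\E[Q\mid\bX,\by]=\one_E$. Let $a_j=1$ for the base non-nulls. For the other non-nulls, let $a_j=\gamma+\eta(1/2-Q)$, with $\eta>0$ small enough that $a_j\in[0,1]$. Define the knockoff statistic
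\[
W_j=\begin{cases}
(N+1-j)\,\dfrac{\zeta_j-\tilde\zeta_j}2\,\one\{U_j\le2\gamma'\},&j\in\cS^c,\\[8pt]
(N+1)\,\one\{U_j\le a_j\}\,\sign\langle\bX_j-\tX_j,\by\rangle,&j\in\cS.
\end{cases}
\]
As $n\to\infty$, all the inner products are positive with probability tending to one. We may therefore replace their signs by $+1$.

Given the data, each of the $s_1$ further non-nulls then gets a vote with probability $\gamma-\eta/2$ on $E$, and $\gamma+\eta/2$ on $E^c$. The null statistics are non-zero independently with probability $\gamma'$, and a non-zero $W_j$ has sign $\zeta_j$. The following statements hold with probability tending to one as $B\to\infty$ and then $K\to\infty$.

On $E$, the first $t$ nulls get votes at level $1$ with probability $\gamma'>\gamma$. They are selected, and the only selected non-nulls are the base ones. So $\FDP\ge t/(s_0+t)$.

On $E^c$, a draw has $(1-\delta+o(1))K$ negative null statistics with probability $1-o(1)$. Each null with $\zeta_j=+1$ thus gets a vote at level $K$ with probability $\gamma'-o(1)>\gamma$. There are $(1-\delta+o(1))K/\gamma'$ such nulls. By \eqref{eq:self}, they are selected along with all the non-nulls. So $\FDP\ge\alpha'/(1+\alpha')-o(1)$, where $\alpha'=\alpha(1-\delta)/(1+\delta)$.

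Letting $\delta\to0$, the supremum of the FDR is at least
\[
(1-2^{-t})\frac\alpha{1+\alpha}+2^{-t}\frac t{s_0+t}.
\]
Divided by $\alpha$, this tends to $1+2^{-t}(\gamma t-1)>1$ as $\alpha\to0$. \qed

\end{document}
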